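\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf The supersymmetric eight-vertex model on a strip:\\ factorised eigenvalue, eigenvector and sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inhomogeneous eight-vertex model on a strip is studied at the crossing parameter $\eta=\pi/3$, with general integrable boundaries. All pairs of boundary matrices are found for which the double-row transfer matrix has, for every width, the factorised eigenvalue proposed by Hagendorf and Li\'enardy. They form three-parameter families, and one of the two boundaries may be arbitrary. In particular, the conjecture of these authors is proved. Away from resonant inhomogeneities, the eigenvalue degenerates exactly where a product of four elliptic Tsuchiya determinants vanishes. For one of the families, an eigenvector with theta-function components is constructed, which establishes the strip analogue of a conjecture of Zinn-Justin. Its square norm and overlaps are computed for symmetric boundary matrices. The homogeneous limit gives the exact ground-state energy and bipartite fidelity of an open XYZ chain with a continuous family of real boundary fields.
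\end{abstract}

\section{Introduction}

The eight-vertex model is called supersymmetric if its weights satisfy
\begin{equation}\label{eq:susy}
(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab).
\end{equation}
On a cylinder of odd circumference $L$, its transfer matrix then has the eigenvalue $(a+b)^L$ \cite{Str,HL1}. The eigenvectors are related to Painlev\'e VI and to enumeration problems \cite{MB,RS,Ros}. Zinn-Justin \cite{ZJ} conjectured that their inhomogeneous versions are theta functions of a specific degree. Assuming this, he computed their homogeneous square norm, and Brasseur and Hagendorf \cite{BH} obtained further sum rules.

Much less is known on a strip, where the transfer matrix involves two boundary matrices $K^\pm$. For one special pair, Hagendorf and Li\'enardy \cite{HL2} used lattice supersymmetry to show that the homogeneous transfer matrix has the eigenvalue $(a+b)^{2L}\tr(K^+K^-)$ for every width $L$. Their Conjecture 5.1 states that the inhomogeneous transfer matrix has the eigenvalue
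\begin{equation}\label{eq:intro}
\tr(K^+K^-)\prod_{j=1}^L r(u+x_j)\,r(u-x_j),\qquad r=a+b,
\end{equation}
where $u$ is the spectral parameter and $x_1,\dots,x_L$ are the inhomogeneities. Brasseur and Hagendorf close their article by asking for a description of the eigenspace in the spirit of Zinn-Justin's conjecture.

We solve both problems, and show that the phenomenon extends far beyond the boundaries of \cite{HL2}. The eigenvalue \eqref{eq:intro} exists for all $L$ if and only if $K^\pm$ satisfy one scalar identity (Theorem \ref{thm:eigenvalue}). We find all its solutions; every $K^-$ occurs in one of them (Proposition \ref{prop:class}). We locate the degeneracies of the eigenvalue (Theorem \ref{thm:simple}), construct a theta-function eigenvector for a three-parameter family of boundaries (Theorem \ref{thm:vector}), and prove fully inhomogeneous sum rules (Theorem \ref{thm:Z}). For the open XYZ chain, we deduce finite-size formulas for the ground-state energy and the bipartite fidelity (Theorems \ref{thm:energy} and \ref{thm:fidelity}). None of these results depends on a conjecture.

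The closest earlier results are trigonometric. The six-vertex eigenvector with diagonal boundaries was found in \cite{HL3}, following work on loop models \cite{DF}, and its overlaps were computed in \cite{HP}. A product of four symplectic characters appears as the sum rule of the two-boundary loop model \cite{GPS,Can}. Our tools also have a history. Describing the spectrum by quadratic equations comes from the separation of variables and the off-diagonal Bethe ansatz \cite{FN,CYSW}. Boundary matrices were diagonalised by Baxter's vertex-face vectors in \cite{FHSY}. Theta-function solutions of exchange relations were constructed for a periodic face model in \cite{FWZ}.

The article is organised as follows. Section \ref{sec:model} introduces the transfer matrix and characterises its spectrum. Section \ref{sec:eigenvalue} treats the factorised eigenvalue, and Section \ref{sec:vector} its eigenvector. We compute scalar products in Section \ref{sec:scalar} and pass to the spin chain in Section \ref{sec:hom}. Section \ref{sec:conclusion} lists some questions that remain open.

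\section{The inhomogeneous eight-vertex model on a strip}\label{sec:model}

In this section, the crossing parameter $\eta$ is arbitrary. We fix our notations, recall the double-row transfer matrix, and show that its eigenvalues are the solutions of a system of quadratic equations.

\subsection{Notations}

We write $\vartheta_k(u)=\vartheta_k(u,p)$, $p=\ee^{\ii\pi\tau}$, for the Jacobi theta functions \cite{WW}, and $\theta=\vartheta_1$. A sign $\pm$ in the argument of a theta function stands for a product over both choices: $\theta(u\pm v)=\theta(u+v)\theta(u-v)$. We set $\Gamma=\pi\mathbb Z+\pi\tau\mathbb Z$ and
\[
(\omega_1,\omega_2,\omega_3,\omega_4)=\Bigl(0,\frac\pi2,\frac{\pi+\pi\tau}2,\frac{\pi\tau}2\Bigr),\qquad
\chi_k(u)=\frac{\theta(2u)}{2\vartheta_k(u)}=\frac{\prod_{j\neq k}\vartheta_j(u)}{\vartheta_2(0)\vartheta_3(0)\vartheta_4(0)}.
\]
Thus $\chi_j(\omega_k)\neq0$ only for $j=k$.

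An entire function $f$ is a theta function of degree $d$ and norm $t$ if $f(u+\pi)=(-1)^df(u)$ and $f(u+\pi\tau)=(-p)^{-d}\ee^{-2\ii(du-t)}f(u)$. If $f\neq0$, it has $d$ zeroes modulo $\Gamma$, with sum $t$. We denote by $\E_d$ the space of even theta functions of degree $2d$ and norm $0$. Its elements are the binary forms of degree $d$ in a basis of $\E_1$, and the linear forms are the multiples of $\theta(u\pm v)$. Hence an element of $\E_d$ is determined by its values at $d+1$ points that are distinct modulo $\Gamma$ and sign.

The spin space is $V^L=(\mathbb C^2)^{\otimes L}$, and dual vectors are defined by transposition. We label the Pauli matrices by $(\sigma^1,\sigma^2,\sigma^3,\sigma^4)=(1,\sigma^z,\sigma^y,\sigma^x)$. The singlet is $|s\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$, and $\varphi_i:V^{L-2}\to V^L$ inserts it at the positions $i,i+1$. For $x=(x_1,\dots,x_L)$, the sequence $s_ix$ is obtained by exchanging $x_i$ and $x_{i+1}$.

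\subsection{The transfer matrix}

Let $\mathcal P$ be the permutation operator on $V^2$. The $R$-matrix and $\check R=\mathcal PR$ are
\begin{equation}\label{eq:R}
R(u)=\sum_{k=1}^4\chi_k(\eta)\vartheta_k(u+\eta)\,\sigma^k\otimes\sigma^k,\qquad
\check R(2u)=\sum_{k=1}^4\chi_k(u)\vartheta_k(u+2\eta)\,\sigma^k\otimes\sigma^k.
\end{equation}
Up to a constant factor, this is the $R$-matrix of \cite{ZJ,BH}. Besides the Yang-Baxter equation, we use the standard relations
\begin{gather}
\check R(0)=\theta(2\eta),\qquad \check R(u)\check R(-u)=\theta(2\eta\pm u),\qquad \check R(-2\eta)=\theta(2\eta)|s\rangle\langle s|,\label{eq:unit}\\
\check R_{1,2}(u)\check R_{2,3}(u-2\eta)\,|s\rangle\otimes w=\theta(u\pm2\eta)\,w\otimes|s\rangle,\qquad w\in\mathbb C^2.\label{eq:fusion}
\end{gather}
By a boundary matrix we mean a non-zero member of the general family of solutions to the reflection equation \cite{IK},
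\begin{equation}\label{eq:K}
K(u)=\sum_{k=1}^4c_k\chi_k(u)\sigma^k,\qquad c_k\in\mathbb C.
\end{equation}
It satisfies $K(-u)=\sigma^yK(u)^t\sigma^y$, so that $K(u)K(-u)=\det K(u)$. The shift $u\to u+2\omega_k$ conjugates $K(u)/\theta(u)^3$ by $\sigma^k$. It also conjugates $R(u)/\theta(u+\eta)$ by $\sigma^k$, acting on either tensor factor.

For two boundary matrices $K^\pm$, Sklyanin's transfer matrix \cite{Skl} is
\[
\T(u)=\tr_0\bigl(K_0^+(u+2\eta)R_{0,L}(u+x_L)\cdots R_{0,1}(u+x_1)K_0^-(u)R_{0,1}(u-x_1)\cdots R_{0,L}(u-x_L)\bigr).
\]
For $L=0$, it is the scalar
\[
\Lambda_0(u)=\tr\bigl(K^+(u+2\eta)K^-(u)\bigr)=2\sum_{k=1}^4c_k^+c_k^-\chi_k(u+2\eta)\chi_k(u).
\]
One has $[\T(u),\T(v)]=0$ and $\T(-u-2\eta)=\T(u)$ \cite{Skl,CYSW}. With the shift properties above, this shows that the entries of $\T(u-\eta)$ belong to $\E_{L+3}$. By the Yang-Baxter equation, $\check R_{i,i+1}(x_{i+1}-x_i)$ intertwines the transfer matrices at $x$ and at $s_ix$.

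\begin{lemma}\label{lem:T}
For each $k$, the operator $\T(\omega_k)$ is the scalar
\begin{equation}\label{eq:half}
\Lambda_0(\omega_k)\prod_{j=1}^L\theta\bigl(2\eta\pm(\omega_k+x_j)\bigr)\frac{\theta(\eta+\omega_k-x_j)}{\theta(\eta-\omega_k-x_j)}.
\end{equation}
Moreover, with
\[
U(u)=\check R_{L-1,L}(u+x_{L-1})\cdots\check R_{1,2}(u+x_1)K_1^-(u)\check R_{1,2}(u-x_1)\cdots\check R_{L-1,L}(u-x_{L-1}),
\]
we have
\begin{equation}\label{eq:scatt}
\T(x_L)=\theta(2\eta)\theta(4\eta+2x_L)K_L^+(x_L)U(x_L).
\end{equation}
Finally, $\T(x_j)\T(-x_j)=D(x_j)$ for each $j$, where
\[
D(u)=\frac{\theta(4\eta\pm2u)}{\theta(2\eta\pm2u)}\det K^+(u)\det K^-(u)\prod_{j=1}^L\theta(2\eta\pm u\pm x_j).
\]
\end{lemma}
\begin{proof}
The matrix $K^-(\omega_k)$ is a multiple of $\sigma^k$. We express $R(\omega_k-x_j)$ through $R(-\omega_k-x_j)$ and apply \eqref{eq:unit} for $j=1,\dots,L$ in turn. This gives \eqref{eq:half}. Next, \eqref{eq:R} implies
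\[
\tr_0\bigl(K_0^+(u+2\eta)\check R_{0,L}(2u)\bigr)=\theta(4\eta+2u)K_L^+(u).
\]
Since $R(0)=\theta(2\eta)\mathcal P$, we obtain \eqref{eq:scatt}, and likewise $\T(-x_L)=\theta(2\eta)\theta(4\eta-2x_L)U(-x_L)K_L^+(-x_L)$. The product of these two operators is $D(x_L)$ by \eqref{eq:unit}. The other values of $j$ follow from the intertwining property.
\end{proof}

\subsection{The spectrum}

An eigenvalue of the commuting family $\T(u)$ is an entire function $t(u)$. Its multiplicity is the dimension of the joint generalised eigenspace. Let $\mathcal A$ be the affine space of functions $t$ such that $t(u-\eta)\in\E_{L+3}$ and $t(\omega_k)$ equals \eqref{eq:half} for each $k$. We call the parameters \emph{regular} if none of
\[
4\eta,\quad 2x_j,\quad 2x_j\pm2\eta,\quad 2x_j\pm4\eta,\quad x_i\pm x_j,\quad x_i\pm x_j\pm2\eta\qquad(i\neq j)
\]
lies in $\Gamma$. For generic boundaries, the next statement is essentially known \cite{FN}. We need it for all boundaries, and with multiplicities.

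\begin{proposition}\label{prop:spectrum}
For regular parameters, the eigenvalues of $\T(u)$ are the solutions $t\in\mathcal A$ of
\begin{equation}\label{eq:quad}
t(x_j)t(-x_j)=D(x_j),\qquad j=1,\dots,L,
\end{equation}
and their multiplicities are the intersection multiplicities of this system.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:T}, each eigenvalue is a solution. Two elements of $\mathcal A$ differ by
\begin{equation}\label{eq:delta}
\delta_P(u)=\theta(2u)\theta(2u+4\eta)P(u+\eta),\qquad P\in\E_{L-1}.
\end{equation}
Hence \eqref{eq:quad} consists of $L$ quadratic equations in $L$ unknowns. Their leading terms are non-zero multiples of $P(\eta+x_j)P(\eta-x_j)$. If all of them vanish, then $P$ has $L$ zeroes that are distinct modulo $\Gamma$ and sign, so $P=0$. There is thus no solution at infinity, and B\'ezout's theorem gives $2^L$ solutions, counted with multiplicity. Furthermore, if $\ell$ is a linear combination of point evaluations, then the product $\prod_t(z-\ell(t))$ over these solutions is holomorphic in $(\eta,x,c^\pm)$ on the connected set of regular parameters.

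As $\eta\to0$, $R(u)$ tends to the scalar $\theta(u)$. By \eqref{eq:scatt}, $\T(x_j)/\theta(2\eta)$ then tends, for generic $x$, to a non-zero multiple of $K_j^+(x_j)K_j^-(x_j)$. For generic $c^\pm$, these one-site operators have $2^L$ distinct joint eigenvalues. So there is an open set of regular parameters on which $\T(u)$ has $2^L$ distinct eigenvalues, and these exhaust the solutions. The identity $\det(z-\ell(\T))=\prod_t(z-\ell(t))$ holds on this set. It extends to all regular parameters by analytic continuation.
\end{proof}

\section{The factorised eigenvalue}\label{sec:eigenvalue}

From now on, $\eta=\pi/3$. The weights then satisfy \eqref{eq:susy}, and $r(u)=\theta(u+\eta)=\theta(2\eta-u)$. In this section, we decide when
\[
\Lambda_L(u)=\Lambda_0(u)\prod_{j=1}^L\theta(u+\eta\pm x_j)
\]
is an eigenvalue, list the corresponding boundary matrices, and determine when the eigenvalue degenerates.

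\subsection{Existence}

\begin{theorem}\label{thm:eigenvalue}
For two boundary matrices $K^\pm$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] For $x_1=\dots=x_L=0$ and infinitely many $L$, $\Lambda_L(u)$ is an eigenvalue of $\T(u)$.
\item[(ii)] For all $u$,
\begin{equation}\label{eq:star}
\Lambda_0(u)\Lambda_0(-u)=\det K^+(u)\det K^-(u).
\end{equation}
\item[(iii)] For all $L$ and all $x_1,\dots,x_L$, $\Lambda_L(u)$ is an eigenvalue of $\T(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $3\eta=\pi$, the expression \eqref{eq:half} equals $\Lambda_L(\omega_k)$, and so $\Lambda_L\in\mathcal A$. For the same reason,
\begin{equation}\label{eq:defect}
\Lambda_L(u)\Lambda_L(-u)-D(u)=\bigl(\Lambda_0(u)\Lambda_0(-u)-\det K^+(u)\det K^-(u)\bigr)\prod_{j=1}^L\theta(\eta\pm u\pm x_j).
\end{equation}
If (ii) holds, then Proposition \ref{prop:spectrum} gives $\det(\T(u)-\Lambda_L(u))=0$ for regular $x$, and hence for all $x$. This proves (iii), which contains (i).

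Now suppose (i). The operator $\T(u)\T(-u)-D(u)$ is entire in $u$ and $x$, and vanishes on the hyperplanes $u=\pm x_j$. It is therefore divisible by $\prod_j(u^2-x_j^2)$. At $x=0$, it follows that \eqref{eq:defect} is $O(u^{2L})$. As $L$ can be arbitrarily large, (ii) holds.
\end{proof}

For the boundary matrices of \cite{HL2}, statement (i) is the main theorem of that article and (iii) is its Conjecture 5.1. The conjecture is therefore true.

\subsection{The boundary matrices}

To solve \eqref{eq:star}, we use Baxter's vector
\[
v(y)=\vartheta_2(y,p^2)|{\uparrow}\rangle+\vartheta_3(y,p^2)|{\downarrow}\rangle.
\]
It never vanishes, and it satisfies
\begin{gather}
v(y+\pi)=-\sigma^zv(y),\qquad v(y+\pi\tau)=p^{-1/2}\ee^{-\ii y}\sigma^xv(y),\label{eq:vshift}\\
\det\bigl(v(y-u),\sigma^kv(y+u)\bigr)=\nu_k\vartheta_k(y)\vartheta_k(u),\qquad(\nu_1,\nu_2,\nu_3,\nu_4)=(1,-1,\ii,-1).\label{eq:vdet}
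\end{gather}
For $\alpha\in\mathbb C^3$, let $K(u|\alpha)$ be the matrix \eqref{eq:K} with $c_k=\nu_k\vartheta_k(\alpha_1)\vartheta_k(\alpha_2)\vartheta_k(\alpha_3)$. For $S\subseteq\{1,2,3\}$, we define
\[
\kappa(u|\alpha)=\prod_{i=1}^3\theta(\alpha_i+u),\qquad
w_S(u|\alpha)=\Bigl(\prod_{i\in S}\theta(\alpha_i+u)\Bigr)\,v\Bigl(u+\sum_{i\notin S}\alpha_i-\sum_{i\in S}\alpha_i\Bigr).
\]

\begin{lemma}\label{lem:K}
We have $K((-1)^{|S|}u|\alpha)\,w_S(u|\alpha)=\kappa(u|\alpha)\,w_S(-u|\alpha)$. In particular, $\det K(u|\alpha)=\prod_i\theta(\alpha_i\pm u)$.
\end{lemma}
\begin{proof}
Changing the sign of one $\alpha_i$ turns $K(u|\alpha)$ into $-K(-u|\alpha)$. Hence it suffices to treat $S=\emptyset$. Let $y=\alpha_1+\alpha_2+\alpha_3$. By \eqref{eq:vdet},
\[
\det\bigl(v(y-u),K(u|\alpha)v(y+u)\bigr)=\frac{\theta(2u)}2\sum_{k=1}^4\nu_k^2\,\vartheta_k(\alpha_1)\vartheta_k(\alpha_2)\vartheta_k(\alpha_3)\vartheta_k(y).
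\]
The sum vanishes by Jacobi's fundamental formula \cite[\S21.22]{WW}. Thus $K(u|\alpha)v(y+u)=f(u)v(y-u)$ with $f$ entire. By \eqref{eq:vshift}, $f$ is a theta function of degree $3$ and norm $-y$, like $\kappa(u|\alpha)$. At $u=\omega_k$, the matrix is a multiple of $\sigma^k$, and \eqref{eq:vshift} gives $f(\omega_k)=\kappa(\omega_k|\alpha)$ for $k=1,2,4$. This proves $f=\kappa$ for generic $y$, and then for all $y$.
\end{proof}

\begin{proposition}\label{prop:class}
Up to scalar factors and a simultaneous conjugation by a Pauli matrix, the solutions of \eqref{eq:star} are
\begin{equation}\label{eq:pair}
K^-(u)=K(\epsilon u|\alpha),\qquad K^+(u)=K(-\epsilon u|\bar\alpha),
\end{equation}
where $\epsilon=\pm1$ and $(\alpha,\bar\alpha)\in\mathbb C^6$ is any permutation of
\[
(\xi_1+\eta,\ \xi_2+\eta,\ \xi_3+\eta,\ \xi_1-\eta,\ \xi_2-\eta,\ \xi_3-\eta),\qquad \xi_1,\xi_2,\xi_3\in\mathbb C.
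\]
For these matrices,
\begin{equation}\label{eq:L0}
\Lambda_0(u)=\prod_{i=1}^3\theta(u+\eta\pm\xi_i).
\end{equation}
Every boundary matrix $K^-$ is part of a solution.
\end{proposition}
\begin{proof}
For \eqref{eq:pair}, both $\Lambda_0$ and $\det K^+\det K^-$ are independent of $\epsilon$ and symmetric in the six parameters. So we may take $\epsilon=1$ and the identity permutation. Since $3\eta=\pi$, we have $2\chi_k(\omega_k+2\eta)=-\chi_k(\omega_k)$. Therefore $K^+(\omega_k)K^-(\omega_k)=-\Lambda_0(\omega_k)$. The sums of the $\alpha_i$ and of the $\bar\alpha_i$ differ by $2\pi$, a period of $v$. Applying Lemma \ref{lem:K} twice, we find $\Lambda_0(\omega_k)=-\kappa(\omega_k|\alpha)\kappa(-\omega_k|\bar\alpha)$. This is \eqref{eq:L0} at four points, which suffices in $\E_3$. The identity \eqref{eq:star} now follows from the determinant in Lemma \ref{lem:K}.

Conversely, the values $\det K(\omega_k)$ determine the squares $c_k^2$, so $\det K$ is a non-zero element of $\E_3$. If \eqref{eq:star} holds, then $\Lambda_0\neq0$ is proportional to \eqref{eq:L0} for some $\xi_i$. By unique factorisation of binary forms, $\det K^-$ and $\det K^+$ are proportional to the determinants of a pair \eqref{eq:pair}. Hence, after rescaling, the coefficients $c_k^\pm$ agree with those of this pair up to signs. The function $\Lambda_0$ determines the products $c_k^+c_k^-$, so the signs can be chosen to be the same on both boundaries. Up to an overall sign, all sign changes are generated by Pauli conjugations and by $\epsilon\to-\epsilon$. The last statement follows in the same way by factorising $\det K^-$.
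\end{proof}

\subsection{Multiplicity}

Let $h(x,y)=\theta(x+\eta\pm y)\theta(x-\eta\pm y)$ and $\Delta(x_1,\dots,x_k)=\prod_{i<j}\theta(x_j\pm x_i)$. The elliptic Tsuchiya determinant \cite{Fil} is
\begin{equation}\label{eq:H}
\HH(x_1,\dots,x_{2k})=\frac{\prod_{i,j=1}^kh(x_i,x_{k+j})}{\Delta(x_1,\dots,x_k)\Delta(x_{k+1},\dots,x_{2k})}\det_{i,j=1}^k\frac1{h(x_i,x_{k+j})}.
\end{equation}
It equals $1$ for $k=0,1$. At $\eta=\pi/3$, it is symmetric in all its variables, belongs to $\E_{k-1}$ in each of them, and obeys
\begin{equation}\label{eq:Hred}
\HH(t-\eta,t+\eta,x_3,\dots,x_{2k})=\HH(x_3,\dots,x_{2k})\prod_{j=3}^{2k}\theta(t\pm x_j).
\end{equation}
These facts are proved in \cite{ZJ} and \cite[Section 3.3]{BH}, independently of Zinn-Justin's conjecture. We define
\[
N_L(x;\xi_1,\xi_2,\xi_3)=\begin{cases}
\HH(x)\,\HH(x,\xi_1,\xi_2)\,\HH(x,\xi_1,\xi_3)\,\HH(x,\xi_2,\xi_3),&L\text{ even},\\
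\HH(x,\xi_1)\,\HH(x,\xi_2)\,\HH(x,\xi_3)\,\HH(x,\xi_1,\xi_2,\xi_3),&L\text{ odd}.
\end{cases}
\]

\begin{theorem}\label{thm:simple}
Let $K^\pm$ be given by \eqref{eq:pair} and let $x$ be regular. The eigenvalue $\Lambda_L$ has multiplicity one if and only if $N_L\neq0$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:spectrum}, we must compute the Jacobian of \eqref{eq:quad} at $t=\Lambda_L$. Put $f_j(u)=\prod_i\theta(u\pm\xi_i)\prod_{l\neq j}\theta(u\pm x_l)$. The derivative of the $j$-th equation in the direction \eqref{eq:delta} is $\theta(\eta)\theta(2x_j)^2\theta(2x_j\pm\eta)\,\ell_j(P)$, where
\[
\ell_j(P)=\frac{P(x_j+\eta)f_j(x_j-\eta)-P(x_j-\eta)f_j(x_j+\eta)}{\theta(2x_j)}.
\]
The prefactor is non-zero for regular $x$. We fix a basis $P_1,\dots,P_L$ of $\E_{L-1}$ and set $G_L=\det(\ell_j(P_k))/\Delta(x)$. We show by induction that $G_L$ is a non-zero constant times $N_L$. For $L=0$, both equal $1$.

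The function $G_L$ is even and symmetric in the $x_j$. As functions of $\xi_1$, both $G_L$ and $N_L$ belong to $\E_L$. We specialise $\xi_1=x_L-\eta$ and write $t=x_L+\eta$. Then $f_L(x_L-\eta)=0$, and so
\[
\ell_L(P)=-\theta(2\eta)\,\theta(t\pm\xi_2)\theta(t\pm\xi_3)\,P(\xi_1)\prod_{j<L}\theta(t\pm x_j).
\]
Accordingly, we restrict the other rows to $P(u)=\theta(u\pm\xi_1)\tilde P(u)$ with $\tilde P\in\E_{L-2}$. In an affine coordinate $w$ for the binary forms, this amounts to the unimodular passage from the monomials to $1$ and $(w-w_0)w^k$. It thus produces only a non-zero constant. For $j<L$, we have
\[
\ell_j(P)=\theta(x_L\pm x_j)\theta(t\pm x_j)\,\tilde\ell_j(\tilde P),
\]
where $\tilde\ell_j$ refers to $L-1$ sites and the boundary parameters $x_L,\xi_2,\xi_3$. The factors $\theta(x_L\pm x_j)$ cancel against $\Delta(x)$. Hence, with a constant $C_L\neq0$,
\[
G_L\big|_{\xi_1=x_L-\eta}=C_L\,\theta(t\pm\xi_2)\theta(t\pm\xi_3)\Bigl(\prod_{j<L}\theta(t\pm x_j)^2\Bigr)G_{L-1}(x_1,\dots,x_{L-1};x_L,\xi_2,\xi_3).
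\]
By \eqref{eq:Hred}, $N_L$ satisfies the same relation with the constant $1$. By symmetry and induction, $G_L$ agrees with a fixed non-zero multiple of $N_L$ at the $2L\geqslant L+1$ points $\xi_1=x_j\pm\eta$. They therefore agree everywhere.
\end{proof}

By \eqref{eq:Hred}, $N_L\neq0$ for generic $x$, unless $L$ is odd and $\HH(x_1,\xi_1,\xi_2,\xi_3)$ vanishes for all $x_1$.

\section{The eigenvector}\label{sec:vector}

In this section, we consider the boundary matrices \eqref{eq:pair} with
\[
\alpha_i=\xi_i+\eta,\qquad\bar\alpha_i=\xi_i-\eta,\qquad\epsilon=(-1)^{L+1}.
\]
We write $y=\alpha_1+\alpha_2+\alpha_3$ and $\lambda=\alpha_1+\epsilon\alpha_2$, and assume that
\begin{equation}\label{eq:generic}
\lambda\notin\eta\mathbb Z+\pi\tau\mathbb Z.
\end{equation}
We first state the properties of the eigenvector. We then introduce a basis of paths and construct the vector in this basis.

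\subsection{Properties}

\begin{theorem}\label{thm:vector}
There are entire $V^L$-valued functions $\Psi_L(x)$, with $\Psi_0=1$ and $\Psi_1=v(y+x_1)$, that have the following properties.
\begin{enumerate}
\item[(a)] Exchange relations: $\check R_{i,i+1}(x_{i+1}-x_i)\Psi_L(x)=r(x_{i+1}-x_i)\Psi_L(s_ix)$.
\item[(b)] Pseudo-periodicity:
\begin{align*}
\Psi_L(\dots,x_j+\pi,\dots)&=(-1)^L\sigma_j^z\Psi_L(x),\\
\Psi_L(\dots,x_j+\pi\tau,\dots)&=(-1)^{L-1}p^{1/2-L}\ee^{-\ii(2L-1)x_j-\ii y}\sigma_j^x\Psi_L(x).
\end{align*}
\item[(c)] Reduction relations: for $x_i=t-\eta$ and $x_{i+1}=t+\eta$,
\[
\Psi_L(x)=\prod_{k=1}^3\theta(t+\xi_k)\prod_{j\neq i,i+1}\theta(t\pm x_j)\;\varphi_i\Psi_{L-2}(\dots,x_{i-1},x_{i+2},\dots).
\]
\item[(d)] Reflection relations:
\begin{align*}
K_1^-(x_1)\Psi_L(x)&=\kappa(x_1|\alpha)\Psi_L(-x_1,x_2,\dots),\\
K_L^+(-x_L)\Psi_L(x)&=\kappa(x_L|\bar\alpha)\Psi_L(\dots,x_{L-1},-x_L).
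\end{align*}
\item[(e)] $\T(u)\Psi_L=\Lambda_L(u)\Psi_L$.
\item[(f)] The components of $\Psi_L$ have no common factor, that is, $\Psi_L$ does not vanish on any hypersurface.
\end{enumerate}
\end{theorem}

By (b), the components are theta functions of nome $p^2$ and degree $2L-1$ in each variable. By Theorem \ref{thm:simple}, $\Psi_L$ spans the eigenspace whenever $x$ is regular and $N_L\Psi_L\neq0$. For the opposite value of $\epsilon$, transposition shows that $\Psi_L(-x)^t\prod_j\sigma_j^y$ is a left eigenvector.

\subsection{Paths}

A path is a sequence $e=(e_1,\dots,e_L)$ of signs. Its heights are $h_i=e_1+\dots+e_{i-1}$. We associate with it the vector
\[
|e\rangle=\bigotimes_{i=1}^Lv(x_i+\alpha_3+e_i\mu_i),\qquad\mu_i=\lambda+2\eta h_i.
\]
By \eqref{eq:vdet}, the two possible vectors at step $i$ have the determinant $\theta(x_i+\alpha_3)\theta(\mu_i)$, and $\theta(\mu_i)\neq0$ by \eqref{eq:generic}. So the paths give a basis of $V^L$ whenever $\prod_i\theta(x_i+\alpha_3)\neq0$.

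In the next formulas, we display only the steps $i,i+1$, and we write $u=x_{i+1}-x_i$. Baxter's vertex-face relations \cite{Bax} are
\begin{equation}\label{eq:face}
\begin{split}
\check R_{i,i+1}(u)|e,e\rangle&=\theta(2\eta+u)|e,e\rangle',\\
\theta(\mu_i)\check R_{i,i+1}(u)|e,-e\rangle&=\theta(2\eta)\theta(\mu_i-eu)|e,-e\rangle'+\theta(u)\theta(\mu_i+2\eta e)|{-e},e\rangle',
\end{split}
\end{equation}
where $e=\pm1$ and the prime means evaluation at $s_ix$. For $u=2\eta$, \eqref{eq:vdet} gives
\begin{equation}\label{eq:singlet}
|{-},{+}\rangle-|{+},{-}\rangle=\theta(x_i+\alpha_3)\theta(\mu_i)|s\rangle.
\end{equation}

Let $n=\lceil L/2\rceil$ and $m=\lfloor L/2\rfloor$. Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C^L$, and $\mathcal W$ the $\mathcal M$-span of the paths with $n$ plus signs. The operators
\[
(\hat s_iF)(x)=\frac{\check R_{i,i+1}(x_i-x_{i+1})}{r(x_i-x_{i+1})}F(s_ix)
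\]
preserve $\mathcal W$ by \eqref{eq:face}. By the Yang-Baxter equation and \eqref{eq:unit}, they define a semilinear action of the symmetric group $\mathfrak S_L$. Its invariants are the solutions $F=\sum_eF_e|e\rangle$ of the exchange relations. In components, these relations read
\begin{align}
\theta(2\eta+u)F_{e,e}(x)&=\theta(2\eta-u)F_{e,e}(s_ix),\label{eq:straight}\\
\theta(u)\theta(\mu_i-2\eta e)F_{-e,e}(x)&=\theta(\mu_i)\theta(2\eta-u)F_{e,-e}(s_ix)-\theta(2\eta)\theta(\mu_i-eu)F_{e,-e}(x).\label{eq:corner}
\end{align}

\begin{lemma}\label{lem:propagate}
Let $I\subseteq\{1,\dots,L-1\}$, and let $\mathcal F\subseteq\mathcal W$ be stable under $\hat s_i$ for $i\in I$. If $F_e=0$ for all $F\in\mathcal F$, then the same holds for each path obtained from $e$ by transpositions $s_i$ with $i\in I$.
\end{lemma}
\begin{proof}
If $s_ie\neq e$, then $(\hat s_iF)_e(x)$ is a linear combination of $F_e(s_ix)$ and $F_{s_ie}(s_ix)$. The second coefficient is non-zero by \eqref{eq:face} and \eqref{eq:generic}.
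\end{proof}

The two extremal paths are $e^+=({+}^n{-}^m)$ and $e^-=({-}^m{+}^n)$. Each consists of two blocks. We write $B_\pm$ for the product of $\theta(2\eta+x_i-x_j)$ over all $i<j$ that lie in the same block of $e^\pm$.

\begin{lemma}\label{lem:descent}
The map $F\mapsto F_{e^+}/B_+$ is a bijection from the invariants of $\mathcal W$ onto the functions in $\mathcal M$ that are symmetric in each block of $e^+$.
\end{lemma}
\begin{proof}
The image has the stated symmetry by \eqref{eq:straight}. The map is injective by Lemma \ref{lem:propagate}, and linear over the field $\mathcal M^{\mathfrak S_L}$. By Galois descent, the invariants have dimension $\dim_{\mathcal M}\mathcal W=\binom Ln$ over this field. So does $\mathcal M^{\mathfrak S_n\times\mathfrak S_m}$.
\end{proof}

\subsection{Construction}

We set $(S_+,S_-)=(\emptyset,\{1,2\})$ for odd $L$ and $(S_+,S_-)=(\{2\},\{1\})$ for even $L$. Moreover, we define $b_\pm(u)=\prod_{i\in S_\pm}\theta(\alpha_i+u)$ and
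\begin{align*}
A_\pm(z_1,\dots,z_k)&=\prod_ib_\pm(z_i)\prod_{i<j}\theta(2\eta+z_i-z_j)\theta(2\eta-z_i-z_j),\\
\bar A_\pm(z_1,\dots,z_k)&=\prod_ib_\pm(z_i-2\eta)\prod_{i<j}\theta(2\eta+z_i-z_j)\theta(2\eta+z_i+z_j).
\end{align*}
The extremal components of the eigenvector will be
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi^+&=\frac{(-1)^m}{\prod_{h=n-m}^{n-1}\theta(\lambda+2\eta h)}A_+(x_1,\dots,x_n)\bar A_-(x_{n+1},\dots,x_L),\\
\Phi^-&=\frac1{\prod_{h=0}^{m-1}\theta(\lambda-2\eta h)}A_-(x_1,\dots,x_m)\bar A_+(x_{m+1},\dots,x_L).
\end{split}
\end{equation}
By Lemma \ref{lem:descent}, there is a unique invariant $\Psi_L\in\mathcal W$ with $(\Psi_L)_{e^+}=\Phi^+$. Its other components are given recursively by \eqref{eq:corner}.

We record the end points of the paths in $\mathcal W$. Let $y_S$ and $\bar y_S$ be the signed sums of the $\alpha_i$ and of the $\bar\alpha_i$ that appear in $w_S$. Using $6\eta=2\pi$ and $e_1+\dots+e_L=n-m$, we find that the first and last tensor factors of $|e\rangle$ are
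\begin{equation}\label{eq:ends}
v(x_1+y_{S_{e_1}})\qquad\text{and}\qquad v(x_L+\bar y_{S_{e_L}}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Property (a) holds by construction, and \eqref{eq:Phi} gives the stated $\Psi_0$ and $\Psi_1$. The rest of the proof has six parts.

\medskip
\noindent\textit{Part 1: Pseudo-periodicity and analyticity.} We first check (b) for $\Phi^\pm|e^\pm\rangle$. In each variable, $\Phi^\pm$ is a theta function of degree $L-1$. Consider the $j$-th variable of the first block, and let $S$ be the set attached to the sign of this block. The norm is $t=4\eta(j-1)-\sum_{i\in S}\alpha_i$, and the tensor factor is $v(x_j+z)$ with $z=y_S+2\eta(j-1)$. For the $j$-th variable from the end of the second block, we have $t=-4\eta(j-1)-\sum_{i\in S}\bar\alpha_i$ and $z=\bar y_S-2\eta(j-1)$. In both cases, $2t-z\equiv-y$ modulo $2\pi$. With \eqref{eq:vshift}, this gives (b).

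Write either relation in (b) as $T_j\Psi_L=\Psi_L$, where $T_j$ combines the shift, the scalar and the Pauli matrix. The operator $T_j$ preserves each line $\mathcal M|e\rangle$. The shift property of $R(u)/r(u)$ gives $\hat s_iT_j=T_{s_i(j)}\hat s_i$. Hence the $\hat s_i$ permute the vectors $T_j\Psi_L-\Psi_L$, whose $e^+$-components vanish. These vectors are zero by Lemma \ref{lem:propagate}. Thus (b) holds for $\Psi_L$, and even for each term $(\Psi_L)_e|e\rangle$.

Suppose that the component on the right of \eqref{eq:corner} is entire. The component on the left can then have poles only at $u\in\Gamma$. There is none at $u=0$, where the right-hand side vanishes, and hence none at all by pseudo-periodicity. Starting from $\Phi^+$, we conclude that all components are entire.

\medskip
\noindent\textit{Part 2: Reduction.} Let $x_i=t-\eta$ and $x_{i+1}=t+\eta$. By (a), $\Psi_L(x)$ lies in the image of $\check R_{i,i+1}(-2\eta)$. Hence $\Psi_L(x)=\varphi_iX_i$, where $X_i$ depends on $t$ and the remaining variables. Since $r(u)r(u-2\eta)=\theta(u\pm2\eta)$, (a) and \eqref{eq:fusion} give $X_i=X_{i+1}$. The common value $X$ therefore satisfies all exchange relations in the remaining variables. By \eqref{eq:singlet}, it lies in the space $\mathcal W$ of $L-2$ sites.

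For $i=n$, \eqref{eq:Phi} gives
\[
\Phi_L^+=-\frac{\theta(t+\xi_1)\theta(t+\xi_2)}{\theta(\lambda+2\eta(n-1))}\Bigl(\prod_{j\neq n,n+1}\theta(t\pm x_j)\Bigr)\Phi_{L-2}^+.
\]
By \eqref{eq:singlet}, the $e^+$-component of $X$ is thus $\prod_k\theta(t+\xi_k)\prod_j\theta(t\pm x_j)\,\Phi_{L-2}^+$. The prefactor is symmetric in the $x_j$, so Lemma \ref{lem:descent} yields (c).

\medskip
\noindent\textit{Part 3: The second extremal component.} We show by induction that $(\Psi_L)_{e^-}=\Phi^-$. This is clear for $L\leqslant1$. For $L\geqslant2$, let $Y=((\Psi_L)_{e^-}-\Phi^-)/B_-$. By \eqref{eq:straight}, $Y$ is symmetric in each block of $e^-$. It is entire, because a pole on $x_j-x_i\in2\eta+\Gamma$ with $i<j$ would force one on $x_i-x_j\in2\eta+\Gamma$.

For $x_m=t-\eta$ and $x_{m+1}=t+\eta$, we have
\[
\Phi_L^-=\frac{\theta(t+\xi_1)\theta(t+\xi_2)}{\theta(\lambda-2\eta(m-1))}\Bigl(\prod_{j\neq m,m+1}\theta(t\pm x_j)\Bigr)\Phi_{L-2}^-.
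\]
By (c) and \eqref{eq:singlet}, $(\Psi_L)_{e^-}$ obeys the same relation. By induction and symmetry, $Y$ vanishes at the $n$ points $x_1=x_j-2\eta$ with $j>m$. According to Part 1, $Y$ is a theta function of $x_1$ of degree $(L-1)-(m-1)=n$, and its norm does not depend on $x_{m+1},\dots,x_L$. For generic values of these variables, the $n$ zeroes do not sum to the norm. Hence $Y=0$.

\medskip
\noindent\textit{Part 4: Reflection.} We have $(-1)^{|S_\pm|}=\epsilon$. By \eqref{eq:ends} and Lemma \ref{lem:K}, $K_1^-(x_1)$ maps each path to a multiple of the same path, evaluated at $-x_1$. So
\[
F(x)=K_1^-(-x_1)\Psi_L(-x_1,x_2,\dots)-\kappa(-x_1|\alpha)\Psi_L(x)
\]
belongs to $\mathcal W$, and it is fixed by $\hat s_2,\dots,\hat s_{L-1}$. Each vector $\Phi^\pm|e^\pm\rangle$ depends on $x_1$ through a factor $w_S(x_1|\alpha)$ and an even scalar function. By Lemma \ref{lem:K} and Part 3, $F_{e^+}=F_{e^-}=0$. Every path of $\mathcal W$ is obtained from $e^+$ or $e^-$ without moving the first step. Lemma \ref{lem:propagate} gives $F=0$. The same argument, with the last step and $w_S(x_L|\bar\alpha)$, proves the second relation in (d).

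\medskip
\noindent\textit{Part 5: The eigenvalue equation.} We have $\kappa(u|\alpha)\kappa(-u|\bar\alpha)=-\Lambda_0(u)$ by \eqref{eq:L0}. Hence (a) and (d) give
\begin{equation}\label{eq:KU}
K_L^+(x_L)U(x_L)\Psi_L=-\Lambda_0(x_L)\prod_{j<L}\theta(x_L+\eta\pm x_j)\,\Psi_L.
\end{equation}
By \eqref{eq:scatt}, (e) holds at $u=x_L$. The intertwining property extends it to $u=x_j$ for each $j$. It also holds at $u=\omega_1,\dots,\omega_4$, by \eqref{eq:half}. For generic $x$, these $L+4$ values determine an element of $\E_{L+3}$. This proves (e).

\medskip
\noindent\textit{Part 6: Common factors.} Suppose that $\Psi_L$ vanishes on an irreducible hypersurface. Then $\Phi^+\prod_j\theta(x_j+\alpha_3)$ vanishes on it too. Up to a period, it is therefore of the form $x_j-x_i=2\eta$ or $x_i+x_j=\pm2\eta$ with $i<j$, or $x_j=\text{const}$.

In the first two cases, generically invertible exchanges and at most one reflection lead to a hypersurface $x_{k+1}-x_k=2\eta$. There, $\Psi_L\not\equiv0$ by (c). In the last case, we move $x_j$ to the first position and apply (c) to the other variables until $L\leqslant2$. The vector $\Psi_1$ has no zeroes. In $\Psi_2=\Phi^+|e^+\rangle+\Phi^-|e^-\rangle$, the second tensor factors are independent for generic $x_2$. Its vanishing would thus require $\theta(\alpha_1+x_1)=\theta(\alpha_2+x_1)=0$, which contradicts \eqref{eq:generic}.
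\end{proof}

\section{Scalar products}\label{sec:scalar}

In this section, we compute the square norm of $\Psi_L$ and its overlaps with the eigenvectors of two narrower strips. We specialise
\begin{equation}\label{eq:sym}
\xi_1=\xi,\qquad\xi_2=\omega_3-\eta,\qquad\xi_3=\beta=\omega_3+\eta,
\end{equation}
where $\xi-\omega_3\notin\eta\mathbb Z+\pi\tau\mathbb Z$, so that \eqref{eq:generic} holds. Since $\alpha_2=\bar\alpha_3=\omega_3$, the coefficient of $\sigma^y$ vanishes in both $K^\pm$. Hence both matrices are symmetric.

Let $Z_L(x)=\Psi_L(-x)^t\Psi_L(x)$. For even $L_1,L_2\geqslant0$ with sum $L$, we split $x=(x',x'')$ into sequences of lengths $L_1,L_2$ and define
\[
Z_{L_1,L_2}(x)=\Psi_L(-x)^t\bigl(\Psi_{L_1}(x')\otimes\Psi_{L_2}(x'')\bigr).
\]
For even $L$, we have $Z_L=Z_{L,0}$.

\begin{theorem}\label{thm:Z}
Let $C=-p^{-1/2}\ee^{2\ii\eta}$. For even $L_1,L_2$, we have
\[
Z_{L_1,L_2}(x)=C^{L/2}\Bigl(\prod_{j=1}^L\vartheta_3(x_j)\Bigr)\HH(x')\,\HH(x'')\,\HH(x,\xi,\beta).
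\]
For odd $L$, we have
\[
Z_L(x)=C^{(L-1)/2}\vartheta_3(y)\Bigl(\prod_{j=1}^L\vartheta_3(x_j)\Bigr)\HH(x,\xi)\,\HH(x,\beta).
\]
\end{theorem}
\begin{proof}
We use the Izergin-Korepin method, as in \cite{ZJ,BH,HP}. For odd $L$, we put $(L_1,L_2)=(L,0)$. We write $Z$ for the scalar product and discuss its dependence on $x'$. The dependence on $x''$ is treated in the same way, with the right boundary instead of the left one.

The matrices $\check R$ and $K^\pm$ are symmetric. By (a), (d), \eqref{eq:unit} and Lemma \ref{lem:K}, $Z$ is therefore symmetric and even in the variables $x'$. By (b), it has the same pseudo-periodicity in $x_1$ as $\vartheta_3(x_1)^{L+L_1-1}$. The exponent is odd, so the even function $Z$ vanishes at $x_1=\omega_3$. Thus $Z/\prod_j\vartheta_3(x_j)$ belongs to $\E_d$ in $x_1$, with $d=L_1+L_2/2-1$. The claimed expressions have the same properties.

Now let $x_1=t-\eta$ and $x_2=t+\eta$. Since $r(-2\eta)=-\theta(2\eta)$, (a) and \eqref{eq:unit} give
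\[
\bigl(|s\rangle\langle s|\bigr)_{1,2}\Psi_L(-t+\eta,-t-\eta,\dots)=-\Psi_L(-t-\eta,-t+\eta,\dots).
\]
We apply (c) to both vectors of the scalar product. This expresses $Z$ as the scalar product for $(L_1-2,L_2)$, multiplied by
\[
\prod_{k=1}^3\theta(t\pm\xi_k)\prod_{j=3}^{L_1}\theta(t\pm x_j)\prod_{j=3}^L\theta(t\pm x_j).
\]
We have $\theta(t\pm\xi_2)=C\vartheta_3(t\pm\eta)$. By \eqref{eq:Hred}, the claimed expressions obey the same recursion.

We conclude by induction on $L$. The case $L=0$ is trivial, and $Z_1=v(y-x_1)^tv(y+x_1)=\vartheta_3(y)\vartheta_3(x_1)$. For $L\geqslant2$, suppose that $L_1\geqslant L_2$; otherwise we work with $x''$. By the recursion, both sides agree at the $2(L_1-1)$ points $x_1=x_j\pm\eta$, $2\leqslant j\leqslant L_1$. This number exceeds $d$, except if $L_1=L_2=2$.

In that case, the difference of the two sides is a constant multiple of $h(x_1,x_2)h(x_3,x_4)\prod_j\vartheta_3(x_j)$. We set $x_2=\xi+\eta$ and $x_3=\xi-\eta$. Then $\Psi_4(-x)=0$ by (c), and $\HH(x,\xi,\beta)=0$ by \eqref{eq:Hred}. Hence the constant is zero.
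\end{proof}

\section{The homogeneous limit}\label{sec:hom}

In this section, we keep \eqref{eq:sym}, set $x=0$, and take real parameters $0<p<1$ and $-\eta<\xi<\eta$. We identify the eigenvector with the ground state of an XYZ chain, compute its bipartite fidelity, and compare the results with the literature.

\subsection{The ground state}

For $k=2,3,4$, let $J_k=\vartheta_k(2\eta)/\vartheta_k(0)$ and $g_k=\vartheta_k(0)\vartheta_k(\eta)$. We define the real vector
\[
\mathbf B(z)=\frac{\theta(\eta)}{g_3\theta(z)}\Bigl(\frac{g_2\vartheta_4(z)}{\vartheta_4(0)},\ 0,\ \frac{g_4\vartheta_2(z)}{\vartheta_2(0)}\Bigr).
\]
With $\boldsymbol\sigma=(\sigma^x,\sigma^y,\sigma^z)$, the Hamiltonian is
\[
\mathcal H=-\frac12\sum_{i=1}^{L-1}\bigl(J_4\sigma_i^x\sigma_{i+1}^x+J_3\sigma_i^y\sigma_{i+1}^y+J_2\sigma_i^z\sigma_{i+1}^z\bigr)-\frac12\mathbf B(\eta+\xi)\cdot\boldsymbol\sigma_1-\frac12\mathbf B(\eta-\xi)\cdot\boldsymbol\sigma_L.
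\]
We set $\psi_L=\Psi_L(0)$ for odd $L$, and $\psi_L=\bigl(\prod_j\sigma_j^y\bigr)\Psi_L(0)$ for even $L$.

\begin{theorem}\label{thm:energy}
For each $L\geqslant1$, the ground state of $\mathcal H$ is non-degenerate and spanned by $\psi_L$. Its energy is
\[
E_L=-\frac{L-1}2(J_2+J_3+J_4)-\frac12\bigl|\mathbf B(\eta+\xi)+\mathbf B(\eta-\xi)\bigr|.
\]
\end{theorem}
\begin{proof}
At $x=0$, the paths form a basis and $\Phi^+\neq0$. Hence $\psi_L\neq0$.

We first compute its energy. For odd $L$, the half-period shifts of the $\vartheta_k$ show that the coefficients $(c_1,\dots,c_4)$ of $K^\mp$ are proportional to $(g_3\theta(z),g_4\vartheta_2(z),0,g_2\vartheta_4(z))$, with $z=\eta\pm\xi$. For even $L$, the same holds after conjugation by $\sigma^y$. For these matrices and for \eqref{eq:R}, we have
\[
K(0)^{-1}K'(0)=\frac{\theta'(0)}{\theta(\eta)}\mathbf B(z)\cdot\boldsymbol\sigma,\qquad
2\check R'(0)=-\theta'(\eta)+\theta'(0)\sum_{k=2}^4J_k\,\sigma^k\otimes\sigma^k.
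\]
Differentiating $\tr R(u)=2\theta(u+\eta)$ at $u=0$ gives $3\theta'(\eta)=\theta'(0)(J_2+J_3+J_4)$. We now set $x_1=\dots=x_{L-1}=0$ in \eqref{eq:KU}. At $x_L=0$, the operator on the left is a non-zero scalar. The derivative at this point therefore shows that $\psi_L$ is an eigenvector of $-2\mathcal H$ with the eigenvalue
\[
(L-1)(J_2+J_3+J_4)+\varepsilon,\qquad\varepsilon=\frac{\theta(\eta)\Lambda_0'(0)}{\theta'(0)\Lambda_0(0)}.
\]
The case $L=1$ gives $\varepsilon=\pm|\mathbf B(\eta+\xi)+\mathbf B(\eta-\xi)|$. This is never zero, since both fields have a positive first component. By \eqref{eq:L0}, $\varepsilon\to+\infty$ as $\xi\to\eta$. Hence the sign is positive, and $\mathcal H\psi_L=E_L\psi_L$.

It remains to show that $E_L$ is the lowest eigenvalue. We have $J_4>J_3>0$. So $-\mathcal H$ is an irreducible matrix with non-negative off-diagonal entries, and the ground state is non-degenerate by the Perron-Frobenius theorem. Consequently, the set of $(p,\xi)$ for which $E_L$ is the lowest eigenvalue is open and closed. To see that it is not empty, let $\xi=0$ and $p\to1$. By Jacobi's imaginary transformation, $J_4\to\infty$, $g_2/g_3\to1$ and $g_4/g_3\to0$, while $J_2,J_3$ stay bounded. Thus
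\[
\mathcal H/J_4\to-\frac12\Bigl(\sum_{i=1}^{L-1}\sigma_i^x\sigma_{i+1}^x+\sigma_1^x+\sigma_L^x\Bigr),\qquad E_L/J_4\to-\frac{L+1}2.
\]
The second limit is the non-degenerate lowest eigenvalue of the first. This ends the proof.
\end{proof}

\subsection{The bipartite fidelity}

The bipartite fidelity \cite{DS} compares the ground state of a chain with that of the chain cut into two pieces. With $L=L_1+L_2$ and the Hermitian scalar product, it is
\[
F_{L_1,L_2}=\frac{|\langle\psi_L,\psi_{L_1}\otimes\psi_{L_2}\rangle|^2}{\|\psi_L\|^2\|\psi_{L_1}\|^2\|\psi_{L_2}\|^2}.
\]
We express it through the polynomials $H_{2k}(w_1,\dots,w_{2k})$ of Rosengren and Zinn-Justin \cite{Ros,ZJ}. They are defined like \eqref{eq:H}, with ordinary Vandermonde determinants, and with $h$ replaced by
\[
1-(3+\zeta^2)ww'+(1-\zeta^2)ww'(w+w'),\qquad\zeta=\frac{\vartheta_1(\eta,p^2)^2}{\vartheta_4(\eta,p^2)^2}.
\]
By \cite[Section 3.4]{BH}, there is a constant $\gamma\neq0$ such that
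\begin{equation}\label{eq:unif}
\HH(x_1,\dots,x_{2k})=\gamma^{k(k-1)}\Bigl(\prod_{j=1}^{2k}\theta(x_j\pm\eta)^{k-1}\Bigr)H_{2k}(w(x_1),\dots,w(x_{2k})),
\end{equation}
where
\[
w(u)=\frac{\vartheta_4(\eta,p^2)}{\vartheta_4(0,p^2)}\frac{\theta(u)^2}{\theta(u\pm\eta)},\qquad w(\beta)=\frac1{1+\zeta}.
\]

\begin{theorem}\label{thm:fidelity}
For even $L_1,L_2\geqslant2$, we have
\[
F_{L_1,L_2}=\frac{\rho_{L_1+L_2}}{\rho_{L_1}\rho_{L_2}},\qquad
\rho_L=\frac{H_{L+2}\bigl(w(\xi),\frac1{1+\zeta},0,\dots,0\bigr)}{H_L(0,\dots,0)}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:energy}, each $\psi_L$ is a non-zero multiple of a real vector. Hence $Z_L(0)\neq0$, and $F_{L_1,L_2}=Z_{L_1,L_2}^2/(Z_LZ_{L_1}Z_{L_2})$ at $x=0$. Theorem \ref{thm:Z} gives the formula with $\rho_L$ replaced by $\HH(0^L,\xi,\beta)/\HH(0^L)$. By \eqref{eq:unif}, this ratio is $\rho_L$ times the $(L/2)$-th power of a constant, which cancels.
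\end{proof}

For example, at $\xi=0$ we obtain
\[
F_{2,2}=1-\frac{(1-\zeta^2)^2}{(3+\zeta^2)(2+\zeta+\zeta^2)^2}.
\]

\subsection{Discussion}

At $\xi=0$, the two boundary fields coincide, and $\mathcal H$ is the supersymmetric Hamiltonian of \cite{HL2}, up to normalisation. For $p\to0$, the transverse fields disappear. We then recover the XXZ chain of \cite{HL3} with the boundary parameter $\mathsf x=\sin(\eta-\xi)/\sin(\eta+\xi)$, and
\[
E_L=-\frac{3L-1}4-\frac{(1-\mathsf x)^2}{2\mathsf x}.
\]
In this limit, the Tsuchiya determinants become symplectic characters, and Theorem \ref{thm:Z} takes the form found in \cite{HP}.

The square norm on a strip of width $L$ is a product of two Tsuchiya determinants. The same product, with $\omega_2$ in place of $\omega_3$, occurs in the scalar product of \cite{BH} on a cylinder of circumference $2L+1$. It would be interesting to explain this by a direct relation between the two eigenvectors.

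\section{Conclusion}\label{sec:conclusion}

We have determined all integrable boundaries for which the supersymmetric eight-vertex model has the eigenvalue \eqref{eq:intro} on strips of every width. This proves the conjecture of Hagendorf and Li\'enardy. Theorems \ref{thm:simple} and \ref{thm:vector} give the description of the eigenspace that Brasseur and Hagendorf asked for. The resulting sum rules hold for arbitrary inhomogeneities, and they yield exact finite-size results for a fully anisotropic open spin chain.

Several questions remain. First, Theorem \ref{thm:vector} covers the solutions of Proposition \ref{prop:class} in which each pair $\xi_i\pm\eta$ is split between the two boundaries. For non-symmetric boundary matrices, it gives either the left or the right eigenvector, depending on the parity of $L$. We have not determined the degrees of the other eigenvectors. Theorem \ref{thm:simple} suggests that, for generic boundary parameters, the pairing of the left and right eigenvectors is $N_L$. Second, we have not computed the fidelity for pieces of odd length, nor the boundary emptiness formation probability. Finally, our methods do not address the conjectured positivity of the coefficients of the ground-state components on the cylinder \cite{RS}.

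\end{document}
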